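\documentclass{amsart}
\usepackage{amssymb,amsmath}

\swapnumbers
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}

\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}

\DeclareMathOperator{\TC}{TC}
\DeclareMathOperator{\cd}{cd}
\DeclareMathOperator{\hd}{hd}
\DeclareMathOperator{\fd}{fd}
\DeclareMathOperator{\Ind}{Ind}
\DeclareMathOperator{\Tor}{Tor}
\def\Z{{\mathbb Z}}
\def\Q{{\mathbb Q}}
\def\F{{\mathbb F}}
\def\HF{{\mathbf H\mathfrak F}}
\def\LHF{{\mathbf{LH}\mathfrak F}}

\begin{document}

\title{On the growth of topological complexity sequences}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that the $n$-th Milnor construction of a group $G$ has topological complexity $2n$ whenever $G$ contains a subgroup whose homological dimension is finite and at least $2n$. This computes the topological complexity sequence of Kishimoto and Minowa, and all its sequential versions, for Thompson's groups and for every torsion free group of infinite homological dimension in Kropholler's class $\LHF$.
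\end{abstract}

\maketitle

\section{Introduction}

Farber~\cite{F} introduced topological complexity to count the continuous rules needed to plan motion in a space $X$, and Rudyak~\cite{Ru} extended it to motions with several stops. For $r\ge 2$, the number $\TC_r(X)$ is the least $m$ for which $X^r$ is the union of $m+1$ open sets, on each of which one can choose continuously a path visiting $x_1,\dots,x_r$ at prescribed times. One writes $\TC=\TC_2$. A connected CW complex satisfies $\TC_r(X)\le r\dim X$.

If a discrete group $G$ has infinite cohomological dimension, then $\TC(BG)$ is infinite and says nothing more about $G$. Kishimoto and Minowa~\cite{KM} proposed to replace it by the {\em topological complexity sequence}
$$
\TC^n(G)=\TC(B_nG),\qquad n\ge 1,
$$
where $B_nG=G^{\ast(n+1)}/G$ is the $n$-th Milnor construction. They proved that the sequence is weakly increasing when $\cd G=\infty$. In this case $n\le\TC^n(G)\le 2n$, where the lower bound is the Lusternik--Schnirelmann category of $B_nG$. In Section~5 of~\cite{KM} they posed the problems of understanding how the sequence grows and of studying its sequential analogs $\TC^n_r(G)=\TC_r(B_nG)$.

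For finite groups this is close to classical questions on projective spaces and lens spaces (see~\cite{FTY},~\cite{L}). For infinite groups there are two obstacles. Cohomology with constant coefficients can vanish altogether. Also, a lower bound for a subgroup does not formally pass to the whole group, in which many more elements may be conjugate. We obtain a bound that does pass to every overgroup.

\begin{thm}\label{A}
Suppose that $G$ has a subgroup of finite homological dimension $d$. Let $X$ be a connected CW complex with an $n$-connected map $X\to BG$, $n\ge 1$. Then
$$
\TC_r(X)\ge\min\{rn,\,(r-1)d\}.
$$
In particular, $\TC^n(G)=2n$ for all $n\le d/2$.
\end{thm}

The inequality is sharp for all $r$, $n$, and $d$, since the $n$-skeleton of the $d$-torus attains it~\cite{CP},~\cite{GGY}. As a consequence we find the exact growth for large classes of groups.

\begin{thm}\label{B}
The equality $\TC^n_r(G)=rn$ holds for all $n\ge1$ and $r\ge 2$ in each of the following cases:
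\begin{itemize}
\item[1.] $G$ has subgroups of arbitrarily large finite homological dimension;
\item[2.] $G$ is a torsion free group in Kropholler's class $\LHF$ and $\hd G=\infty$;
\item[3.] $G=H\times H$ or $G=H\ast H$, where $H$ is any group with $\hd H=\infty$.
\end{itemize}
\end{thm}

For these groups the growth function $\alpha_G(m)=\max\{n\mid\TC^n(G)\le m\}$ equals $\lfloor m/2\rfloor$. The first case includes Thompson's groups $F$, $T$, $V$ and all their overgroups. The class $\LHF$ contains all linear and all elementary amenable groups~\cite{Kr}. For a countable group, the conditions $\hd G=\infty$ and $\cd G=\infty$ are equivalent~\cite{Bi}.

Theorem~\ref{B} does not solve the growth problem for every group. Some hypothesis is needed, since $\TC^n(\Z/2)=\TC(\mathbb RP^n)<2n$. We do not know whether the conclusion holds for all torsion free groups with $\hd G=\infty$. Corollary~\ref{finitistic} gives a strong restriction on a possible exception.

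We work with the action of $G^r$ on the cosets of the diagonal, which goes back to Schwarz~\cite{Sch} and was developed for topological complexity in~\cite{FGLO} and~\cite{FO}. A motion planner with few rules pushes the homology of $X^r$ into a low-dimensional complex with nontrivial isotropy groups. The homology of these groups is what usually prevents a conclusion. We remove it by the choice of coefficients. A nonzero class of degree $d$ can be moved down to degree $n$ by passing to a syzygy. The tensor product of $r$ such syzygies is then shifted by $r(d-n)$ on every isotropy group, although each factor was shifted only by $d-n$.

For $X=BG$ the resulting inequality is a homological form of known bounds: that of Grant, Lupton, and Oprea~\cite{GLO} for pairs of subgroups, and those of Farber and Mescher~\cite{FM} and of Espinosa Baro, Farber, Mescher, and Oprea~\cite{EFMO} for small centralizers. The new point is that the degrees in all $r$ factors can be kept below a given $n$, with no restriction on the centralizers or on the dimension of $G$.

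\subsection{Notations and conventions}
All groups are discrete, and $B_nG$ carries its CW topology. It is an $n$-dimensional complex. The map $B_nG\to BG$ is $n$-connected because the join $G^{\ast(n+1)}$ is $(n-1)$-connected.

The letter $k$ stands for a field. Tensor products are taken over $k$. For $kG$-modules $M_1,\dots,M_r$ we write $M_1\otimes\dots\otimes M_r$ for the product with the diagonal action of $G$, and $M_1\boxtimes\dots\boxtimes M_r$ for the same space with the action of $G^r$. The diagonal homomorphism is $\Delta:G\to G^r$.

The homological dimensions of $G$ over $\Z$ and over $k$ are $\hd G$ and $\hd_kG$. For a subgroup $H\subset G$, the flat dimension of a $kG$-module $N$ over $kH$ is $\fd_HN$.

\section{The complex of cosets of the diagonal}

\subsection{Isotropy groups}
Put $\Gamma=G^r$ and $S=\Gamma/\Delta(G)$. Let $Y$ be the realization of the simplicial set whose $p$-simplices are all sequences $(s_0,\dots,s_p)\in S^{p+1}$. Faces and degeneracies omit and repeat entries. The cells of $Y$ correspond to the sequences with $s_i\ne s_{i+1}$ for all $i$. The group $\Gamma$ permutes the cells, and the stabilizer of a cell fixes it pointwise.

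\begin{prop}\label{isotropy}
The vertices of $Y$ form one orbit, with stabilizer $\Delta(G)$. The stabilizer of a cell of positive dimension is conjugate in $\Gamma$ to $\Delta(H)$, where $H$ lies in the centralizer of a nontrivial element of $G$.
\end{prop}
\begin{proof}
The first claim is clear. After a translation, a cell of positive dimension has $s_0=\Delta(G)$ and $s_1=(g_1,\dots,g_r)\Delta(G)$, with $g_i\ne g_j$ for some $i,j$. Its stabilizer is a subgroup $\Delta(H)$ of $\Delta(G)$. Since $\Delta(h)$ fixes $s_1$ for $h\in H$, we have $g_i^{-1}hg_i=g_j^{-1}hg_j$. Thus $H$ centralizes $g_ig_j^{-1}\ne e$.
\end{proof}

\subsection{A homological obstruction to motion planning}

\begin{prop}\label{obstruction}
Let $f:X\to BG$ be a map of a connected CW complex, let $W$ be a $k\Gamma$-module, and let $m\ge1$. Assume that
\begin{itemize}
\item[1.] the homomorphism $H_m(X^r;W)\to H_m(\Gamma;W)$ induced by $f^r$ is nonzero;
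\item[2.] $H_m(\Delta(G);W)=0$;
\item[3.] $H_q(\Delta(H);W)=0$ for all $q\ge1$ and all subgroups $H$ of centralizers of nontrivial elements of $G$.
\end{itemize}
Then $\TC_r(X)\ge m$.
\end{prop}
\begin{proof}
By Condition~1 there is a finite connected subcomplex $K\subset X$ such that
\begin{equation}\label{nonzero}
H_m(K^r;W)\to H_m(\Gamma;W)
\end{equation}
is nonzero. Let $\rho:Z\to K^r$ be the principal $\Gamma$-bundle induced by $f^r$.

Assume that $\TC_r(X)\le m-1$. Then $K^r$ has an open cover $U_0,\dots,U_{m-1}$ such that the $r$ projections $U_j\to X$ are homotopic for each $j$. Hence the map $U_j\to (BG)^r$ can be deformed into the diagonal, and so it lifts to the covering of $(BG)^r$ with the fiber $S$. Such a lift amounts to a locally constant $\Gamma$-equivariant map
$$
\omega_j:\rho^{-1}(U_j)\to S.
$$

Choose a partition of unity $\{t_j\}$ on $K^r$ with the support of $t_j$ contained in $U_j$. For $z\in Z$ let $j_0<\dots<j_p$ be the indices with $t_j(\rho(z))>0$. Define $\Phi(z)\in Y$ to be the point of the simplex $(\omega_{j_0}(z),\dots,\omega_{j_p}(z))$ with the barycentric coordinates $t_{j_0}(\rho(z)),\dots,t_{j_p}(\rho(z))$. Near any point, $\Phi$ is a continuous map to a standard simplex followed by a characteristic map of $Y$. Thus we obtain a continuous equivariant map $\Phi:Z\to Y^{(m-1)}$.

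Let $H^\Gamma_*$ denote the homology of the Borel construction. The action on $Z$ is free, so~\eqref{nonzero} factors as
$$
H_m(K^r;W)=H_m^\Gamma(Z;W)\xrightarrow{\ \Phi_*\ }H_m^\Gamma(Y^{(m-1)};W)\to H^\Gamma_m(pt;W)=H_m(\Gamma;W).
$$
We compute the middle group by the spectral sequence~\cite[VII.7]{Br}
$$
E^1_{p,q}=\bigoplus_{\sigma}H_q(\Gamma_\sigma;W)\ \Longrightarrow\ H^\Gamma_{p+q}(Y^{(m-1)};W),
$$
where $\sigma$ runs over representatives of the orbits of $p$-cells of $Y^{(m-1)}$. Conjugate subgroups of $\Gamma$ have isomorphic homology with coefficients in $W$. Therefore, by Proposition~\ref{isotropy}, Condition~2 gives $E^1_{0,m}=0$ and Condition~3 gives $E^1_{p,m-p}=0$ for $1\le p\le m-1$. There are no cells with $p\ge m$. Hence $H^\Gamma_m(Y^{(m-1)};W)=0$, and~\eqref{nonzero} is zero, a contradiction.
\end{proof}

\section{Coefficients that are acyclic on the isotropy groups}

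\subsection{Flat dimension}
We need some standard facts (see~\cite{Bi},~\cite{Br}). The product of a free $kH$-module with an arbitrary one is free, and the same holds for flat modules. Flatness is preserved by restriction and by induction. Consequently, for $H'\subset H\subset G$,
\begin{equation}\label{fd}
\fd_{H'}(N\otimes V)\le\fd_HN\le\hd_kH,\qquad \fd_G\Ind_H^GV\le\hd_kH.
\end{equation}
Moreover, $H_q(H;N)=0$ for $q>\fd_HN$. Finally, if $V$ is made a right module by the inversion in $G$, then
\begin{equation}\label{tor}
\Tor^{kG}_q(V,N)\cong H_q(G;V\otimes N).
\end{equation}

We pass to a field in order to keep cross products nonzero, as in Dranishnikov's computation of the dimension of the square of a group~\cite{Dr1}. The following standard observation shows that nothing is lost.

\begin{prop}\label{field}
For every group $G$, $\hd G$ is the supremum of $\hd_kG$ over the prime fields $k$.
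\end{prop}
\begin{proof}
Clearly, $\hd_kG\le\hd G$. Suppose that $\hd_kG\le d$ for all prime fields, and let $q>d$. A $\Z G$-module of finite exponent has a finite filtration whose quotients are vector spaces over fields $\F_p$. So $H_q(G;-)$ vanishes on it. By passing to direct limits, it vanishes on all modules that are torsion as abelian groups. A torsion free module $M$ embeds in $M\otimes_\Z\Q$ with a torsion quotient, and the exact homology sequence gives $H_q(G;M)=0$. Every module is an extension of a torsion free module by a torsion one.
\end{proof}

\subsection{Syzygies}
Fix a free resolution $P_*\to N$ of a $kG$-module $N$. Define $N^{(0)}=N$, and define $N^{(s)}$ for $s\ge1$ by the exact sequences
\begin{equation}\label{syz}
0\to N^{(s)}\to P_{s-1}\to N^{(s-1)}\to0.
\end{equation}

\begin{prop}\label{shift}
\begin{itemize}
\item[1.] If $H_d(G;N)\ne0$ and $0\le s\le d$, then $H_{d-s}(G;N^{(s)})\ne0$.
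\item[2.] For all $kG$-modules $N_1,\dots,N_r$, all subgroups $H\subset G$, and all $q\ge1$,
$$
H_q(H;N_1^{(s_1)}\otimes\dots\otimes N_r^{(s_r)})\cong H_{q+s_1+\dots+s_r}(H;N_1\otimes\dots\otimes N_r).
$$
\end{itemize}
\end{prop}
\begin{proof}
Tensor~\eqref{syz} with a $kG$-module $V$. The sequence stays exact, and its middle term is free over $kH$. Hence the connecting homomorphism
$$
H_{q+1}(H;N^{(s-1)}\otimes V)\to H_q(H;N^{(s)}\otimes V)
$$
is bijective for $q\ge1$ and injective for $q=0$. Taking $H=G$ and $V=k$ gives the first claim. For the second, apply this isomorphism $s_i$ times in the $i$-th factor, with $V$ equal to the product of the other factors.
\end{proof}

All results of the paper follow from the next inequality.

\begin{thm}\label{main}
Let $f:X\to BG$ be an $n$-connected map of a connected CW complex, $n\ge1$. Let $N_1,\dots,N_r$ be $kG$-modules with $H_{d_i}(G;N_i)\ne0$. Put
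$$
N=N_1\otimes\dots\otimes N_r,\qquad D=d_1+\dots+d_r.
$$
Suppose that $H_D(G;N)=0$. Suppose also that, for some integer $c\ge0$, we have $\fd_CN\le c$ whenever $C$ is the centralizer of a nontrivial element of $G$. Then
$$
\TC_r(X)\ge\min\Big\{\sum_{i=1}^r\min\{n,d_i\},\ D-c\Big\}.
$$
\end{thm}
\begin{proof}
Denote the right-hand side by $m$. We may assume that $m\ge1$. Choose integers $n_i$ with $0\le n_i\le\min\{n,d_i\}$ and $n_1+\dots+n_r=m$. Set
$$
M_i=N_i^{(d_i-n_i)},\qquad W=M_1\boxtimes\dots\boxtimes M_r.
$$
We verify the three conditions of Proposition~\ref{obstruction}.

By Proposition~\ref{shift}(1) there are nonzero classes $z_i\in H_{n_i}(G;M_i)$. Up to homotopy, $BG$ is obtained from $X$ by attaching cells of dimension greater than $n$. Since $n_i\le n$, each $z_i$ is the image of a class $x_i\in H_{n_i}(X;M_i)$.

Let $Q_*$ be a free resolution of $k$ over $kG$. The homology of $\Gamma$ with coefficients in $W$ is computed by the tensor product of the complexes $Q_*\otimes_{kG}M_i$. By the K\"unneth formula over a field,
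$$
z_1\times\dots\times z_r\ne0\quad\text{in}\quad H_m(\Gamma;W).
$$
This class is the image of $x_1\times\dots\times x_r$, which proves Condition~1.

The restriction of $W$ to $\Delta(G)$ is $M_1\otimes\dots\otimes M_r$, and $\sum_i(d_i-n_i)=D-m$. By Proposition~\ref{shift}(2), for every $H\subset G$ and $q\ge1$,
$$
H_q(\Delta(H);W)\cong H_{q+D-m}(H;N).
$$
For $H=G$ and $q=m$ this is $H_D(G;N)=0$, which is Condition~2. If $H$ lies in the centralizer of a nontrivial element, then by~\eqref{fd}
$$
\fd_HN\le c\le D-m<q+D-m.
$$
So the group vanishes, and Condition~3 holds.
\end{proof}

\section{Groups with the maximal sequence}

\begin{prop}\label{module}
Suppose that some $kG$-module has finite flat dimension $d$. If $X\to BG$ is an $n$-connected map of a connected CW complex, $n\ge1$, then $\TC_r(X)\ge\min\{rn,(r-1)d\}$.
\end{prop}
\begin{proof}
We may assume that $d\ge1$. Let $\fd_GN_0=d$. By~\eqref{tor} there is a module $V$ with $H_d(G;V\otimes N_0)\ne0$. Take $N_i=V\otimes N_0$ and $d_i=d$ for all $i$. By~\eqref{fd} the product $N$ has flat dimension at most $d$ over every subgroup of $G$. In particular, $H_{rd}(G;N)=0$. Theorem~\ref{main} with $c=d$ gives
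$$
\TC_r(X)\ge\min\{rn,\,rd,\,rd-d\}.\qedhere
$$
\end{proof}

\begin{proof}[Proof of Theorem~\ref{A}]
Let $A\subset G$ and $\hd A=d<\infty$. By Proposition~\ref{field} there are a prime field $k$ and a $kA$-module $V$ with $H_d(A;V)\ne0$. The module $\Ind_A^GV$ has flat dimension at most $d$ by~\eqref{fd}. Its $d$-th homology is nonzero by Shapiro's lemma. So its flat dimension is $d$, and Proposition~\ref{module} applies. The last claim follows because $\TC(B_nG)\le2\dim B_nG=2n$.
\end{proof}

Proposition~\ref{module} also shows that a single non-maximal term of the sequence restricts all group algebras of $G$.

\begin{cor}\label{finitistic}
If $\TC^n(G)<2n$ for some $n$, then for every field $k$ the flat dimension of every $kG$-module is either infinite or less than $2n$.
\end{cor}

Subgroups of infinite dimension can be used too, provided that their conjugates have small intersections.

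\begin{prop}\label{two}
Let $A,B\subset G$ be subgroups and let $c\ge 0$ be an integer such that $\hd_k(A\cap gBg^{-1})\le c$ for all $g\in G$. If $\hd_kA$ and $\hd_kB$ are at least $n+c$, possibly infinite, then $\TC^n_r(G)=rn$ for all $r\ge2$.
\end{prop}
\begin{proof}
Choose a $kA$-module $V_1$ and a $kB$-module $V_2$ that have nonzero homology in some degrees $d_1,d_2\ge n+c$ respectively. Put $N_1=\Ind_A^GV_1$. For $i\ge2$ put $N_i=\Ind_B^GV_2$ and $d_i=d_2$. By Shapiro's lemma, $H_{d_i}(G;N_i)\ne0$.

By Mackey's formula, $N_1\otimes N_2$ is a direct sum of modules induced from the subgroups $A\cap gBg^{-1}$. Hence~\eqref{fd} shows that $N=N_1\otimes\dots\otimes N_r$ has flat dimension at most $c$ over every subgroup of $G$. Since $D\ge r(n+c)$, we have $H_D(G;N)=0$ and $D-c\ge rn$. Theorem~\ref{main} gives $\TC_r(B_nG)\ge rn$. The opposite inequality holds by dimension.
\end{proof}

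Recall from~\cite{Kr} that $\HF$ is the smallest class of groups with two properties. It contains the finite groups, and it contains every group that acts cellularly on a finite-dimensional contractible complex with cell stabilizers in $\HF$. A group is in $\LHF$ if its finitely generated subgroups are in $\HF$. The next statement is the homological version of an observation of Petrosyan~\cite{Pe}.

\begin{prop}\label{jump}
A torsion free group $G\in\LHF$ with $\hd G=\infty$ has subgroups of arbitrarily large finite homological dimension.
\end{prop}
\begin{proof}
Assume that every subgroup of $G$ of finite homological dimension has dimension at most $d$. Let $\mathcal C$ be the class of all groups that either do not embed in $G$ or have homological dimension at most $d$. It contains the finite groups, since $G$ is torsion free.

Suppose that a subgroup $H\subset G$ acts on a contractible complex of dimension $l$ with cell stabilizers in $\mathcal C$. The stabilizers have dimension at most $d$, so the spectral sequence of the action gives $\hd H\le d+l$. By our assumption, $\hd H\le d$. It follows that $\HF\subset\mathcal C$.

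Thus every finitely generated subgroup of $G$ has dimension at most $d$. Homology commutes with directed unions of groups, so $\hd G\le d$. This is a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{B}]
In the first case, apply Theorem~\ref{A} to $X=B_nG$ and a subgroup with $2n\le d<\infty$. Then $(r-1)d\ge rn$, and hence $\TC_r(B_nG)\ge rn$. The opposite inequality holds by dimension. The second case reduces to the first by Proposition~\ref{jump}.

In the third case, let $A$ and $B$ be the two factors. Then $A\cap gBg^{-1}$ is trivial for all $g\in G$. For a given $n$, Proposition~\ref{field} provides a field with $\hd_kH\ge n$. Now apply Proposition~\ref{two} with $c=0$.
\end{proof}

\section{Groups with small centralizers}

For a group of finite dimension $d$, the range $n\le d/2$ in Theorem~\ref{A} can be enlarged when the centralizers have smaller dimension.

\begin{prop}\label{small}
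Let $1\le\hd G=d<\infty$, and suppose that the centralizer of every nontrivial element has homological dimension at most $c$. Then
$$
\TC^n_r(G)\ge\min\{rn,\,rd-c\}.
$$
In particular, $\TC^n_r(G)=rn$ for $n\le d-c/r$.
\end{prop}
\begin{proof}
By Proposition~\ref{field} there are a prime field $k$ and a $kG$-module $V$ with $H_d(G;V)\ne0$. Take $N_i=V$ and $d_i=d$ in Theorem~\ref{main}. We have $H_{rd}(G;N)=0$ because $rd>d$. The condition on the centralizers holds by~\eqref{fd}.
\end{proof}

\begin{cor}\label{hyperbolic}
Let $G$ be a torsion free hyperbolic group with $\cd G=d\ge2$. Then $\TC^n_r(G)=rn$ for all $1\le n\le d$ and $r\ge2$.
\end{cor}
\begin{proof}
The group $G$ has a finite classifying space, so $\hd G=d$. The centralizers of its nontrivial elements are cyclic. Proposition~\ref{small} with $c=1$ covers all $n\le d-1$.

The homotopy fiber of $B_dG\to BG$ is $(d-1)$-connected. The obstructions to a section lie in the cohomology of $G$ in degrees greater than $d$, and therefore vanish. Thus $B_dG$ dominates $BG$, and $\TC_r(B_dG)\ge\TC_r(BG)$. The latter number equals $rd$, by Dranishnikov~\cite{Dr2} for $r=2$ and by Hughes and Li~\cite{HL} for all $r$. The opposite inequality holds by dimension.
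\end{proof}

\begin{rem}
The proofs use only two properties of $B_nG$: its dimension is $n$, and its map to $BG$ is $n$-connected. So Theorem~\ref{B}, Propositions~\ref{two} and~\ref{small}, and Corollary~\ref{hyperbolic} hold as well for the $n$-skeleton of any CW model of $BG$.
\end{rem}

\end{document}
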